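\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\RAnn}{RAnn}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{A short proof of nilpotency for NIP rings of bounded nilexponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of d'Elb\'ee, Davoust and Tindzogho Ntsiri that an NIP ring satisfying $x^n=0$ is nilpotent. It uses a single quantifier-free formula and gives an explicit bound. The method extends to NTP$_2$ rings, to $k$-NIP rings, and to rings with the Baldwin-Saxl condition on annihilators.
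\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
By the Dubnov-Ivanov-Nagata-Higman theorem (see \cite{Higman}), the identity $x^n=0$ forces an associative algebra to be nilpotent when the characteristic is $0$ or larger than $n$. This fails in small characteristic, and one may ask whether a model-theoretic hypothesis can replace the hypothesis on the characteristic. Cherlin \cite{Cherlin} showed that $\omega$-categoricity can. Recently d'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{DDT} showed that NIP can as well. They also gave non-nilpotent NIP nilrings, so the bound on the nilexponent is needed.

Their proof, the only earlier one that we know of, starts from Cherlin's lemma that $(n-1)$th powers are \emph{second-order elements}, meaning that they generate ideals of square zero. Long products of such elements are shown to vanish by combining the Baldwin-Saxl condition, Ramsey's theorem, the linearization of $x^n=0$ and a saturation argument. A double induction through definable subrings and definable quotients then gives nilpotency \cite[Sections 3.3 and 3.4]{DDT}.

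\subsection{Results}
We prove their theorem in the following form (Theorem \ref{thm:main}).

\begin{theorem*}
Let $R$ be a ring satisfying $x^n=0$. If the formula $x_1yx_2\neq0$, in the variables $(x_1,x_2;y)$, has VC-dimension less than $d$ in $R$, then every product of $d^{n-1}+2$ elements of $R$ is zero. In particular, if $R$ is NIP then $R$ is nilpotent.
\end{theorem*}

From \cite{DDT} we keep the idea of lowering the exponent by means of Cherlin's lemma, which we reprove. Two observations replace the rest. First, multiplying on \emph{both} sides tests a factor of a product in the position where it stands. Nothing has to be reordered, so neither Ramsey's theorem nor linearization is needed. Second, this test works between any two fixed outer factors. It can therefore be repeated inside $R$ itself, and no ideal has to be definable.

The whole proof is in Sections \ref{sec:second} and \ref{sec:nip}. Section \ref{sec:beyond} is a supplement and is not used in it. There we replace NIP by NTP$_2$ or by $k$-NIP, as anticipated in \cite{DDT}, where the case $k=2$ is treated. We also answer the question on annihilators raised at the end of \cite[Section 3.4]{DDT}.

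\subsection{The case of nilexponent $2$}
The first observation is already visible when $R$ satisfies $x^2=0$. Then $R$ is anticommutative, so a product with a repeated factor is zero. Take a nonzero product $ub_1\cdots b_dv$ and substitute $\sum_{j\in J}b_j$ for the factor $b_i$. The result is nonzero exactly when $i\in J$. If this can be done for every $d$, then $R$ has the independence property.

\subsection*{Notations and conventions}
Rings are associative and need not have a unit. We write $R^1=\mathbb Z\oplus R$ for the ring obtained by adjoining one, and $[d]=\{1,\dots,d\}$. For subsets $X,Y$ of $R^1$, we write $XY$ for the \emph{set} of products $xy$ with $x\in X$ and $y\in Y$, and $X^d$ for $X\cdots X$ with $d$ factors. The ring $R$ has \emph{bounded nilexponent} if it satisfies an identity $x^n=0$, and is \emph{nilpotent} if $R^m=0$ for some $m$.

\section{Nilrings}

\subsection{NIP theories}
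Let $\varphi(\bar x;\bar y)$ be a formula. Its \emph{VC-dimension} $\vc(\varphi)$ in a structure $M$ is the supremum of the integers $d$ for which $M$ contains tuples $(\bar a_i)_{i\in[d]}$ and $(\bar c_J)_{J\subseteq[d]}$ with
\[
M\models\varphi(\bar a_i;\bar c_J)\iff i\in J.
\]
The structure is \emph{NIP} when all formulas have finite VC-dimension in it. This definition is all the model theory needed for the main theorem.

\subsection{Second-order products}\label{sec:second}
The following identity is credited in \cite{DDT} to Cherlin \cite[Lemma 6]{Cherlin}. The computation is not new either: as we recall it, it is the one in Klein's note \cite{Klein}.

\begin{lemma}\label{lm:power}
Let $e\geq1$ and let $A$ be a ring satisfying $x^{e+1}=0$. Then $a^era^e=0$ for all $a\in A$ and $r\in A^1$.
\end{lemma}

\begin{proof}
Put $z=a^er$ and $c=a^era^e$, so that $az=0$, $za^e=c$ and $z^2=cr$. Since $az=0$ and $a^{e+1}=z^{e+1}=0$, we have
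\[
0=(z+a)^{e+1}=\sum_{i=1}^{e}z^ia^{e+1-i}=c+ct,
\qquad\text{where } t=\sum_{i=2}^{e}rz^{i-2}a^{e+1-i}\in A.
\]
Hence $c=c(-t)=\dots=c(-t)^{e+1}=0$.
\end{proof}

We will only ask elements to behave as second-order elements between two given outer factors.

\begin{definition}
A \emph{second-order product of length $d$} in $R$ is a nonzero product $ub_1\cdots b_dv$ of elements of $R$ such that
\[
uR^1b_jR^1b_jR^1v=0\qquad\text{for all } j\in[d].
\]
Thus any product in which some $b_j$ occurs twice between $u$ and $v$ is zero.
\end{definition}

\begin{proposition}\label{prop:descent}
Let $n,d\geq1$. If $R$ satisfies $x^n=0$ and has no second-order product of length $d$, then $R^{d^{n-1}+2}=0$.
\end{proposition}

\begin{proof}
For $e\geq1$ let $X_e=\{ra^es\mid a\in R,\ r,s\in R^1\}$, so that $X_1=R$ and $X_n=0$. We claim that for all $u,v\in R$,
\begin{equation}\label{eq:rule}
uX_{e+1}v=0\implies uX_e^{\,d}v=0.\tag{$*$}
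\end{equation}
Indeed, suppose that $uX_{e+1}v=0$. The additive span $I$ of $X_{e+1}$ is an ideal, and $uIv=0$. The ring $R/I$ satisfies $x^{e+1}=0$, so Lemma \ref{lm:power} gives $R^1bR^1bR^1\subseteq I$ for every $b\in X_e$. A nonzero product $ub_1\cdots b_dv$ with all $b_j\in X_e$ would therefore be a second-order product of length $d$. This proves \eqref{eq:rule}.

By \eqref{eq:rule}, if $U,V\subseteq R$ and $UX_{e+1}V=0$, we may replace the factor $X_{e+1}$ by $d$ factors $X_e$, and the product remains zero. Start from $RX_nR=0$ and replace one factor at a time. We obtain in turn
\[
RX_{n-1}^{\,d}R=0,\qquad RX_{n-2}^{\,d^2}R=0,\qquad\dots,\qquad RX_1^{\,d^{n-1}}R=0.\qedhere
\]
\end{proof}

\subsection{NIP nilrings}\label{sec:nip}
It remains to bound the length of second-order products. We use subset sums, as in the classical argument of Baldwin and Saxl \cite{BS}.

\begin{theorem}\label{thm:main}
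Let $R$ be a ring satisfying $x^n=0$, and let $\varphi(x_1,x_2;y)$ be the formula $x_1yx_2\neq0$. If $\vc(\varphi)<d$, then $R^{d^{n-1}+2}=0$. In particular, every NIP ring of bounded nilexponent is nilpotent.
\end{theorem}

\begin{proof}
Otherwise, Proposition \ref{prop:descent} gives a second-order product $ub_1\cdots b_dv$. For $i\in[d]$ and $J\subseteq[d]$ put
\[
u_i=ub_1\cdots b_{i-1},\qquad v_i=b_{i+1}\cdots b_dv,\qquad c_J=\sum_{j\in J}b_j.
\]
Then $u_ib_iv_i\neq0$, whereas for $j\neq i$ we have $u_ib_jv_i=0$, because $b_j$ occurs twice. Hence $u_ic_Jv_i\neq0$ if and only if $i\in J$, contradicting $\vc(\varphi)<d$.
\end{proof}

\section{Beyond NIP}\label{sec:beyond}

Proposition \ref{prop:descent} involves no model theory, so it can be combined with weaker hypotheses. Throughout this section, $R$ is a \emph{non-nilpotent} ring satisfying $x^n=0$. It therefore has second-order products $ub_1\cdots b_Nv$ of every length $N$. In such a product the $b_j$ are pairwise distinct, and we call them its \emph{letters}.

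\subsection{NTP$_2$ rings}
A structure has \emph{TP$_2$} if some uniformly definable family of sets contains, for every $d$, an array $(Y_{i,s})_{i,s\in[d]}$ such that $Y_{i,s}\cap Y_{i,t}=\emptyset$ for $s\neq t$, and $\bigcap_iY_{i,f(i)}\neq\emptyset$ for every $f\colon[d]\to[d]$. Otherwise it is \emph{NTP$_2$}. Following Chernikov, Kaplan and Simon \cite[Lemma 2.1]{CKS}, we build such an array from cosets.

\begin{theorem}
Every NTP$_2$ ring of bounded nilexponent is nilpotent.
\end{theorem}

\begin{proof}
We show that $R$ has TP$_2$. Write a second-order product of length $d(d+1)$ as $uB_1\cdots B_dv$, where each block $B_i$ has $d+1$ letters. For $s\in[d]$ write $B_i=p_{i,s}q_{i,s}$, where $p_{i,s}$ consists of the first $s$ letters. Put $u_i=uB_1\cdots B_{i-1}$ and $v_i=B_{i+1}\cdots B_dv$, and consider the uniformly definable additive subgroups
\[
H_i=\{x\in R\mid u_ixRv_i=0\}.
\]
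If $s<t$, the word $p_{i,t}q_{i,s}$ repeats a letter, so $u_i(p_{i,s}-p_{i,t})q_{i,s}v_i=u_iB_iv_i\neq0$. Thus, for fixed $i$, the cosets $Y_{i,s}=p_{i,s}+H_i$ are pairwise disjoint. If $j\neq i$ then $p_{j,s}\in H_i$, again because a letter is repeated. Hence $\sum_jp_{j,f(j)}\in\bigcap_iY_{i,f(i)}$ for every $f\colon[d]\to[d]$.
\end{proof}

\subsection{Annihilators and $k$-NIP rings}
Let $\RAnn(a)=\{x\mid ax=0\}$. In the terminology of \cite{DDT}, a ring is \emph{BS$_0$} if, for some $m$, every finite intersection of sets $\RAnn(a)$ is already the intersection of at most $m$ of them. A structure is \emph{$k$-NIP} if there is no formula $\psi(\bar x;\bar y_1,\dots,\bar y_k)$ admitting, for every $d$, tuples $(\bar c_{t,i})_{t\in[k],i\in[d]}$ and $(\bar a_J)_{J\subseteq[d]^k}$ such that for all $\nu\in[d]^k$,
\[
\psi(\bar a_J;\bar c_{1,\nu(1)},\dots,\bar c_{k,\nu(k)})\text{ holds}\iff\nu\in J.
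\]

For these two conditions we do reorder the letters. Given a second-order product $ub_1\cdots b_Nv$, call a word $w$ \emph{live} if it uses each letter exactly once and $uwv\neq0$. We combine the lexicographic argument of Latyshev \cite{Latyshev} with the Sauer-Shelah lemma.

\begin{fact}[\cite{Sauer,Shelah}]\label{fact:sauer}
Let $\mathcal F$ be a family of subsets of an $N$-element set. If $|\mathcal F|>\sum_{i<D}\binom Ni$, then there is a $D$-element set $T$ such that every subset of $T$ has the form $F\cap T$ with $F\in\mathcal F$.
\end{fact}

\begin{lemma}\label{lm:live}
For every $D$ there are a second-order product in $R$ and a set $T$ of $D$ of its letters with the following property. For every $S\subseteq T$, there is a live word $pq$ such that $S$ is the set of letters of $T$ occurring in $q$.
\end{lemma}

\begin{proof}
Choose $L$ so large that $(nL+1)^{2D}\,n\,(1-1/n)^L<1$, and take a second-order product of length $N=nL$. Let $\mathcal F$ be the family of letter sets of suffixes, possibly empty, of live words. If the conclusion fails, then $|\mathcal F|\leq(N+1)^D$ by Fact \ref{fact:sauer}. The letter set of a segment of a live word is a difference of two members of $\mathcal F$, so there are at most $(N+1)^{2D}$ such sets.

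Colour the letters independently and uniformly with colours $1,\dots,n$. A given set of $L$ letters misses a colour with probability at most $n(1-1/n)^L$. By the choice of $L$, there is a colouring in which every segment of length $L$ of every live word contains all colours. Fix it, and choose a live word $w$ whose sequence of colours is lexicographically least. Divide $w$ into $n$ segments of length $L$, and cut it just before a letter of colour $n+1-i$ in the $i$th segment. This gives $w=w_0w_1\cdots w_n$, where $w_i$ begins with colour $n+1-i$ for $i\in[n]$.

By inclusion-exclusion,
\[
\sum_{\sigma\in\fS_n}w_{\sigma(1)}\cdots w_{\sigma(n)}
=\sum_{E\subseteq[n]}(-1)^{n-|E|}\Big(\sum_{i\in E}w_i\Big)^n=0.
\]
Multiply by $uw_0$ on the left and by $v$ on the right. Since $w$ is live, so is $w_0w_{\sigma(1)}\cdots w_{\sigma(n)}$ for some $\sigma\neq\mathrm{Id}$. The least $i$ moved by $\sigma$ satisfies $\sigma(i)>i$. This word therefore has a smaller sequence of colours than $w$, a contradiction.
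\end{proof}

\begin{theorem}
A ring of bounded nilexponent is nilpotent if it is BS$_0$, or if it is $k$-NIP for some $k\geq1$.
\end{theorem}

\begin{proof}
We first show that $R$ is not BS$_0$. Take $T=\{c_1,\dots,c_D\}$ as in Lemma \ref{lm:live}, and let $p_iq_i$ be a live word corresponding to $S=\{c_i\}$. For $i\neq j$, both $p_i$ and $q_j$ contain $c_j$. Hence $q_jv\in\RAnn(up_i)$ if and only if $i\neq j$. No term can then be omitted from $\bigcap_{i\in[D]}\RAnn(up_i)$, and $D$ is arbitrary.

We now show that $R$ is not $k$-NIP, using annihilators like those of \cite[Section 3.5]{DDT}. Let $\psi(x_1,x_2,x_3;y_1,\dots,y_k)$ be the formula saying that one of the products
\[
x_1x_2\,r_0\,y_{\sigma(1)}\,r_1\cdots y_{\sigma(k)}\,r_k\,x_3
\qquad(\sigma\in\fS_k,\quad r_0,\dots,r_k\in R\cup\{1\})
\]
is nonzero. Given $d\geq2$, apply Lemma \ref{lm:live} with $D=kd$ and write $T=\{c_{t,i}\mid t\in[k],\,i\in[d]\}$. For $\nu\in[d]^k$ put $\bar c_\nu=(c_{1,\nu(1)},\dots,c_{k,\nu(k)})$, and let $p_\nu q_\nu$ be a live word corresponding to the set of entries of $\bar c_\nu$. As $d\geq2$, the word $p_\nu$ is nonempty, so it is an element of $R$.

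Evaluate the products above at $(u,p_\mu,v;\bar c_\nu)$. If $\mu=\nu$, one of them is $up_\nu q_\nu v\neq0$. If $\mu\neq\nu$, then $p_\mu$ contains an entry of $\bar c_\nu$, so they all vanish. Each product is additive in $x_2$, so for every $J\subseteq[d]^k$,
\[
R\models\psi\Big(u,\sum_{\mu\in J}p_\mu,v;\ \bar c_\nu\Big)\iff\nu\in J.\qedhere
\]
\end{proof}

\end{document}
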